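\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[authoryear]{natbib}

\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}[definition]{Assumption}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}{Example}

\newcommand{\X}{\mathcal X}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bin}{\mathrm{Bin}}
\DeclareMathOperator*{\argmax}{arg\,max}
\renewcommand{\hat}{\widehat}

\title{\bf Multi-Class Neyman--Pearson Classification:\\
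An Umbrella Algorithm, Its Exact Law, and Optimal Error Control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Screening problems often have several classes whose misclassification rates must each stay below a prescribed level. With two classes, the Neyman--Pearson (NP) umbrella algorithm turns any scoring method, including a tensor discriminant or a neural network, into a classifier that meets such a requirement with high probability. With more classes, protecting one class takes observations away from the others. The available guarantees are then approximate, or they rely on a priority order or on uniform bounds that deteriorate with the number of classes.

We give an umbrella algorithm for any number of classes and show that this interaction has no statistical cost. The algorithm takes the least class weights that meet every holdout error budget. For all scores and distributions, these weights have exactly the law of the population solution at \emph{independent Beta-distributed} error levels. Each class therefore receives the binary guarantee from the binary holdout size. We also prove a finite-sample oracle inequality with no margin or detection condition. Finally, at every regular instance and with sufficiently accurate scores, the algorithm attains the smallest first-order regret of any valid procedure, including the constant.
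\end{abstract}

\section{Introduction}

A screening program rarely has only one costly mistake. A compound may be benign or may fall into one of several categories of toxicity, each with its own follow-up and its own tolerable miss rate. A patient may be healthy or may have one of many diseases. The classifier is expected to return one label, to keep the error of every protected class below its level, and otherwise to be as accurate as possible.

For two classes this problem has a simple and general solution. The umbrella algorithm of \citet{tong2018} thresholds a trained score at an order statistic of held-out scores from the protected class. For continuous scores the resulting error has a Beta distribution, whatever the score and the data. \citet{liu2025} use this algorithm to calibrate tensor discriminants and tensor neural networks on molecular data. They analyze power under a tensor-normal model through margin and detection conditions, and they propose further kinds of constraints as a direction for future work.

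With $K$ classes, the oracle rule multiplies each class density by a weight and predicts the largest product. The threshold is replaced by a weight vector, and calibration becomes circular. The weight that class $k$ needs depends on the weights of its rivals, and these depend on the weight of class $k$. Thus the holdout sample of class $k$ influences every coordinate of the rule that it is meant to certify. A bound that is uniform over the weights removes the circularity, but it needs order $K$ observations per class (Example~\ref{ex:least}).

We show that no such bound is needed. Allow class $k$ at most $r_k$ errors among its $n_k$ holdout observations. If some weight vector meets all these budgets, there is a coordinatewise least one, $\hat c$. Let $c^*(u)$ be the least weight vector whose \emph{population} errors are at most $u=(u_k)$. Our main theorem is the identity
\begin{equation}\label{eq:intro}
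\hat c\ \overset{d}{=}\ c^*(U),\qquad U_k\sim\mathrm{Beta}(r_k+1,\,n_k-r_k)\ \text{ independent}.
\end{equation}
The calibrated rule behaves exactly like an oracle that knows all the distributions and is handed slightly perturbed target levels. The identity includes the event that no solution exists.

We develop three contributions around \eqref{eq:intro}. First, we obtain a multi-class umbrella algorithm with finite-sample, distribution-free error control (Theorem~\ref{thm:law} and Corollary~\ref{cor:control}). The budget and minimum sample size of each class are those of the binary algorithm, whatever $K$ is. Second, we compare the output with the best of all classifiers (Theorem~\ref{thm:oracle}). This comparison uses neither a margin nor a detection condition, and it covers neural scores as well as tensor discriminants. Third, we identify the exact first-order cost of high-probability error control at each regular instance and show that the algorithm attains it (Theorem~\ref{thm:eff}).

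\subsection{Related work and our distinction}

\noindent\textbf{Binary and multi-class NP classification.}
The binary theory includes empirical risk methods \citep{scott2005,rigollet2011}, plug-in rules under margin and detection conditions \citep{tong2013}, and the umbrella algorithm, whose Beta law goes back to \citet{wilks1941}. The multi-class problem was approached empirically by \citet{landgrebe2005}. The closest work is \citet{tian2025}, from which we take the formulation and the use of cost-sensitive rules. Their guarantee is approximate: each error is at most its target plus a term that vanishes in probability. \citet{zhang2026} study the multi-class problem under label noise. \citet{wang2024} obtain high-probability control for a different problem, in which the classes are ordered, decisions are sequential, and each controlled error depends only on its own and earlier thresholds.

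\smallskip
\noindent\textbf{Distribution-free calibration.}
Label-conditional conformal prediction calibrates each class separately and returns a set of labels \citep{vovk2012,sadinle2019}. Learn then Test handles general parameters through multiple testing \citep{angelopoulos2025}, and \citet{joshi2025} treat several risks whose thresholds follow a priority order. When all budgets are zero, our calibration is a linear scenario program in the log weights, the setting of \citet{campi2008} and \citet{schildbach2013}. With positive budgets it is not convex. An exact law of a similar spirit is due to \citet{xu2026}, who finds Dirichlet-distributed cell masses in a random assignment problem with one source distribution.

\smallskip
\noindent\textbf{Ingredients and our distinction.}
The order theory that we use is classical. Least fixed points and the elimination of coordinates come from \citet{tarski1955} and \citet{bekic1984}. Monotone, subhomogeneous maps are familiar from power control \citep{yates1995}. Our iteration resembles an ascending auction \citep{demange1986} and value iteration for energy games \citep{brim2011}. The new step is probabilistic. Once the other classes are allowed to respond to the weight of class $k$, each observation from class $k$ has a single critical weight, and these critical weights are conditionally i.i.d. This lets us replace a whole sample by one Beta variable without changing the joint law of the weights. To our knowledge, neither \eqref{eq:intro} nor a multi-class algorithm with the binary finite-sample guarantee was known.

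\subsection{Notation and Organization}

Write $[K]=\{1,\dots,K\}$ and $a_+=\max(a,0)$. Inequalities between vectors are coordinatewise. The standard normal distribution function and density are $\Phi$ and $\varphi$. An observation $\X$ may lie in any measurable space, for instance the space $\R^{d_1\times\cdots\times d_M}$ of order-$M$ tensors. The tensor-normal law $\mathcal{TN}(\M;\boldsymbol\Sigma)$ is the Gaussian law with mean $\M$ and vectorized covariance $\Sigma_M\otimes\cdots\otimes\Sigma_1$, assumed nonsingular. The symbol $\bot$ is the report that no solution exists.

Section~\ref{sec:framework} gives the problem and the algorithm. Section~\ref{sec:theory} states the theory, Section~\ref{sec:examples} contains examples, and Section~\ref{sec:discussion} discusses the scope of the results. Proofs are in the Supplementary Material.

\section{Multi-Class Neyman--Pearson Framework}\label{sec:framework}

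A classifier is built in two steps. Scores are trained on one part of the data, and class weights are calibrated on an independent part.

\subsection{Problem Setup and Multi-Class NP Formulation}

Class $k\in[K]$ has distribution $P_k$, with density $f_k$ with respect to a common measure $\nu$. A possibly randomized classifier $\psi$ has class errors $R_k(\psi)=P_k\{\psi(\X)\ne k\}$. Fix a nonempty set $\A\subseteq[K]$ of protected classes and levels $\alpha_k\in(0,1)$ for $k\in\A$. Fix costs $w_k\ge0$ with $0<\sum_kw_k\le1$ and $w_k>0$ for $k\notin\A$. Define
\[
J(\psi)=\sum_{k=1}^Kw_kR_k(\psi),\qquad
V(a)=\inf\{J(\psi):R_k(\psi)\le a_k\text{ for all }k\in\A\},
\]
with $\inf\emptyset=\infty$. The multi-class NP problem is to attain $V(\alpha)$. The function $V$ is nonincreasing, and it is convex because classifiers can be mixed.

The constraints may be incompatible, so a procedure may return $\bot$. Given violation rates $\delta_k\in(0,1)$, we require
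\begin{equation}\label{eq:valid}
\Pr\{\text{a classifier with }R_k>\alpha_k\text{ is returned}\}\le\delta_k,\qquad k\in\A.
\end{equation}
The binary NP problem is the case $K=2$, $\A=\{1\}$, $w=(0,1)$.

\subsection{Scoring Functions}\label{sec:scores}

Let $g_1,\dots,g_K$ be positive measurable scores. All statements below are conditional on the data used to train them. For a weight vector $c$, put
\begin{equation}\label{eq:rule}
\phi_c(x)=\argmax_{k\in[K]}\ c_kg_k(x),
\end{equation}
with ties resolved by the smallest index. If $g_k=f_k$ for all $k$, this rule minimizes $\sum_kc_kR_k$.

Both scoring methods of \citet{liu2025} have versions of this form. Tensor linear discriminant analysis uses $\log g_k(\X)=\langle\X,\hat\B_k\rangle+\hat a_k$ with estimated low-rank discriminant tensors $\hat\B_k$. A tensor neural network with softmax output $\hat p$, trained with class proportions $\pi_k$, uses $g_k=\hat p_k/\pi_k$.

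The weights range over a multiplicative group $\Gamma$, which is either the grid $\{q^m:m\in\mathbb Z\}$ for some $q>1$, or the continuum $(0,\infty)$. We take the positive costs $w_k$ in $\Gamma$. Rounding them down to the grid changes $J$ by a factor of at most $q$. The set of weight vectors is
\[
\C=\{c\in(\Gamma\cup\{0\})^K:c\ge w\}.
\]
The grid needs no assumption on the scores. On the continuum we assume that $g_j/g_k$ has no atoms under $P_k$ for $k\in\A$ and $j\ne k$. This can always be arranged by jittering (Remark~\ref{rem:jitter}).

\subsection{Weight Calibration via the Coupled Umbrella Algorithm}

The weight that class $k$ needs in order to win the point $x$ is
\begin{equation}\label{eq:h}
h_k(x,c)=\inf\{t\in\Gamma:\ t\ge w_k,\ \phi_{(c_1,\dots,c_{k-1},t,c_{k+1},\dots,c_K)}(x)=k\}.
\end{equation}
On the continuum it equals $\max\{w_k,\max_{j\ne k}c_jg_j(x)/g_k(x)\}$. It is positive because $w\neq0$, and $R_k(\phi_c)=P_k\{h_k(\X,c)>c_k\}$.

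For each $k\in\A$, let $\X_{k1},\dots,\X_{kn_k}$ be a holdout sample from $P_k$, with all observations independent. Choose a budget $r_k\in\{0,\dots,n_k-1\}$. Define
\[
\hat T_k(c)=\text{the $(r_k+1)$-th largest of }h_k(\X_{k1},c),\dots,h_k(\X_{kn_k},c)\quad(k\in\A),
\]
and $\hat T_k(c)=w_k$ for $k\notin\A$. The inequality $c_k\ge\hat T_k(c)$ says that at most $r_k$ holdout points of class $k$ need more weight than $c_k$. Let $\hat c$ be the least $c\in\C$ with $c\ge\hat T(c)$, and put $\hat\phi=\phi_{\hat c}$. If there is no such $c$, put $\hat c=\hat\phi=\bot$.

To obtain \eqref{eq:valid}, we use the budgets of the binary umbrella algorithm,
\begin{equation}\label{eq:budget}
r_k=\max\big\{r\ge0:\Pr\{\Bin(n_k,\alpha_k)\le r\}\le\delta_k\big\}.
\end{equation}
They are defined as soon as $n_k\ge\log\delta_k/\log(1-\alpha_k)$.

\begin{algorithm}[ht]
\caption{Coupled Umbrella Algorithm on the grid}\label{alg}
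\KwIn{Scores $g$, costs $w$, holdout samples, budgets $r_k$, grid ratio $q$}
\KwOut{The classifier $\hat\phi$, or $\bot$}
Let $\bar w=\max_kw_k$, and let $\Lambda$ be the maximum of $g_j(x)/g_k(x)$ over all $j,k$ and all holdout points $x$\;
$c\gets w$\;
\While{$\max_kc_k\le\bar w\,(q\Lambda)^{K-1}$}{
\lIf{$\hat T(c)=c$}{\Return $\phi_c$}
$c\gets\hat T(c)$\;
}
\Return $\bot$\;
\end{algorithm}

\begin{proposition}[Computation]\label{prop:compute}
If $c\ge\hat T(c)$ has a solution in $\C$, it has a least one. On the grid, Algorithm~\ref{alg} returns $\hat\phi$ after at most $2+|\A|K\log(q\Lambda)/\log q$ iterations. Each takes $O(K\sum_kn_k)$ operations.
\end{proposition}

\section{Theoretical Analysis}\label{sec:theory}

\subsection{Definitions and Assumption}

The exact law uses only one property of the functions \eqref{eq:h}.

\begin{definition}[Competitive rule]\label{def:comp}
A competitive rule is a family of measurable functions $h_k(x,c)\in\Gamma$, for $k\in\A$ and $c\in\C$, such that $h_k\ge w_k$ and
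\begin{equation}\label{eq:H}
h_k(x,c)\le t\,h_k(x,c')\qquad\text{whenever }t\in\Gamma,\ t\ge1,\ c\le tc'.
\end{equation}
Its errors are $R_k(c)=P_k\{h_k(\X,c)>c_k\}$. Its granularity is
\[
\theta_k=\sup_{c\in\C,\ t>w_k}P_k\{h_k(\X,c)=t\}.
\]
For $u\in(0,1)^\A$, let $c^*(u)$ be the least $c\in\C$ with $R_k(c)\le u_k$ for all $k\in\A$, or $\bot$ if no $c$ satisfies these inequalities.
\end{definition}

Condition \eqref{eq:H} says that stronger rivals never help a class, and that a class can keep up by growing at the same rate as its rivals. The rule \eqref{eq:rule} is competitive: if weight $s$ wins $x$ against $c'$, then weight $ts$ wins $x$ against any $c\le tc'$. On the continuum it has $\theta_k=0$. Both $\hat c$ and $c^*(u)$ are well defined for every competitive rule (Lemma~\ref{lem:least}).

The analysis of power also needs a measure of the quality of the scores.

\begin{definition}[Score error]\label{def:eps}
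The scores have error at most $\eps\in[0,\infty)^K$ if, for every $c\in(0,\infty)^K$ and every classifier $\psi$,
\[
\sum_kc_k\{R_k(\phi_c)-R_k(\psi)\}\le\sum_kc_k\eps_k .
\]
\end{definition}

The following assumption is used only for the exact constant in Theorem~\ref{thm:eff}.

\begin{assumption}[Regular instance]\label{as:reg}
\begin{enumerate}[label=(\roman*)]
\item $V((1-\zeta)\alpha)<\infty$ for some $\zeta\in(0,1]$.
\item $V$ is differentiable at $\alpha$. Write $\mu=-\nabla V(\alpha)$, and set $\mu_k=0$ for $k\notin\A$.
\item The maximizer of $(w_k+\mu_k)f_k(x)$ over $k$ is unique for $(\sum_kP_k)$-almost every $x$.
\end{enumerate}
\end{assumption}

In the tensor-normal model with a common covariance and distinct means, (i) implies (ii) and (iii). See Section~\ref{sec:regular}.

\subsection{Main Results}

We begin with the exact law and the error control that follows from it. We then bound the objective, evaluate the bound for specific scores, and prove optimality.

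\begin{theorem}[Exact law]\label{thm:law}
Take any competitive rule, any distributions $P_k$, and any budgets $0\le r_k<n_k$. Let $U_k\sim\mathrm{Beta}(r_k+1,n_k-r_k)$, $k\in\A$, be independent. Then
\[
\hat c\ \overset d=\ c^*(U)\qquad\text{as random elements of }\C\cup\{\bot\}.
\]
Consequently $U$ can be constructed together with the data so that, almost surely on $\{\hat c\ne\bot\}$, every $k\in\A$ satisfies
\begin{equation}\label{eq:coupling}
R_k(\hat c)\le U_k,\qquad\text{and}\qquad R_k(\hat c)\ge U_k-\theta_k\ \text{ if }\hat c_k>w_k .
\end{equation}
\end{theorem}

We use this coupling from now on. If $w_k=\theta_k=0$ for all $k\in\A$, then $R_k(\hat c)=U_k$ for all $k\in\A$ whenever a solution is returned. The joint law of the protected errors is then a product of Beta laws, restricted to the attainable levels. The scores and the distributions determine only which levels are attainable.

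\begin{corollary}[Error control]\label{cor:control}
With the budgets \eqref{eq:budget}, the events $\{\hat c\ne\bot,\ R_k(\hat c)>\alpha_k\}$ are contained in independent events of probabilities at most $\delta_k$. In particular \eqref{eq:valid} holds, and
\[
\Pr\{\hat c\ne\bot\text{ and }R_k(\hat c)>\alpha_k\text{ for some }k\in\A\}\le1-\prod_{k\in\A}(1-\delta_k).
\]
\end{corollary}

A procedure that always returned $\bot$ would also satisfy \eqref{eq:valid}. The next theorem shows that ours returns a nearly optimal classifier whenever the levels are attainable with some slack. It concerns the rule \eqref{eq:rule}. In the argument of $V$, vectors are restricted to $\A$.

\begin{theorem}[NP oracle inequalities]\label{thm:oracle}
Suppose the scores have error at most $\eps$.
\begin{enumerate}[label=(\roman*)]
\item Almost surely on $\{\hat c\ne\bot\}$,
\[
V(U)\ \le\ J(\hat\phi)\ \le\ V(U-\theta-\eps)+\langle w,\eps\rangle .
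\]
\item Almost surely, $\hat c\ne\bot$ whenever some classifier has $R_k<U_k-\theta_k-\eps_k$ for all $k\in\A$.
\item Use the budgets \eqref{eq:budget}, and suppose $V((1-\zeta)\alpha)<\infty$. For $\delta'\in(0,1)$ put
\[
s=\max_{k\in\A}\left\{\sqrt{\frac2{\alpha_kn_k}}\left(\sqrt{\log\frac1{\delta_k}}+\sqrt{\log\frac{|\A|}{\delta'}}\right)+\frac{\theta_k+\eps_k}{\alpha_k}\right\}.
\]
If $s<\zeta$, then with probability at least $1-\delta'$ a classifier is returned and
\[
J(\hat\phi)-V(\alpha)\le s/\zeta+\langle w,\eps\rangle .
\]
\end{enumerate}
\end{theorem}

When $\eps=0$ and $\theta=0$, part (i) gives $J(\hat\phi)=V(U)$, so the output lies on the optimal trade-off surface at every sample size. In part (iii), the number of classes enters the calibration term only through $\log|\A|$.

\begin{proposition}[Errors of specific scores]\label{prop:eps}
Definition~\ref{def:eps} holds with each of the following choices.
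\begin{enumerate}[label=(\roman*)]
\item For arbitrary integrable scores, $\eps_k=\int|g_k-f_k|\,d\nu$.
\item For softmax scores $g_k=\hat p_k/\pi_k$, $\eps_k=2\sqrt{\mathcal E/\pi_k}+\mathcal E/\pi_k$. Here $\mathcal E$ is the excess population cross-entropy of $\hat p$ under the class proportions $\pi$.
\item Let $P_k=\mathcal{TN}(\M_k;\boldsymbol\Sigma)$, with pairwise Mahalanobis distances $\Delta_{jk}>0$, and let each $\log g_k$ be affine. Then
\[
\eps_k=8\sum_{j\ne k}\frac{\eta_{jk}^2}{\Delta_{jk}},\qquad
\eta_{jk}^2=\E_{P_k}\left(\log\frac{g_j}{g_k}-\log\frac{f_j}{f_k}\right)^2 .
\]
\end{enumerate}
\end{proposition}

\begin{remark}[Binary tensor classifiers]
Take the binary problem on the continuum, with $\alpha$, $\delta$ and $\delta'$ fixed. Here $\zeta=1$ is allowed, and the intercepts of the log scores do not affect $\hat\phi$. Under Assumption~3.1 of \citet{liu2025}, Theorem~\ref{thm:oracle} and Proposition~\ref{prop:eps}(iii) bound the excess type II error by
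\[
O\big(n^{-1/2}+\|\hat\B-\B\|_F^2\big),
\]
where $n$ is the holdout size and $\hat\B\ne0$ is any estimate of the discriminant tensor $\B$. The holdout term in their Theorem~3.9 is $n^{-1/4}$. Proposition~\ref{prop:eps}(ii) also gives a power bound for their neural classifier in terms of its cross-entropy.
\end{remark}

\begin{remark}[Ties and the grid]\label{rem:jitter}
Multiply each $g_k$ by $e^{a\xi_k}$, where the $\xi_k$ are independent uniform variables on $[0,1]$ treated as part of the observation. This removes all atoms and leaves $V$ unchanged. Conditioning on everything except $\xi_k$ gives $\theta_k\le(\log q)/a$ on the grid. The bound in Proposition~\ref{prop:eps}(i) becomes at most $e^a\eps_k+e^a-1$. With $N=\sum_kn_k$, the choices $a=1/N$ and $\log q=1/N^2$ make both effects $O(1/N)$ for bounded $\eps_k$. The running time is then polynomial in $K$, $N$ and $\log\Lambda$.
\end{remark}

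Finally we ask whether some other procedure could control the errors more cheaply. A classifier should not be rewarded for violating a constraint, so we charge each violation at its marginal value $\mu_k$. Under Assumption~\ref{as:reg}, define the regret
\[
L(\psi)=J(\psi)-V(\alpha)+\sum_{k\in\A}\mu_k\{R_k(\psi)-\alpha_k\}_+,\qquad L(\bot)=1 .
\]
It is nonnegative, and it equals the excess objective when the constraints hold.

A competing procedure sees $n_k$ observations from each protected class and any amount of data from the other classes. It may be designed with knowledge of $P_1,\dots,P_K$, and it may return any randomized classifier. Call it \emph{valid} if \eqref{eq:valid} continues to hold when the $P_k$ are replaced by any distributions with bounded densities with respect to them. Every distribution-free procedure satisfying \eqref{eq:valid} is valid.

\begin{theorem}[Optimality at every regular instance]\label{thm:eff}
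Fix an instance satisfying Assumption~\ref{as:reg}. Let $n\to\infty$ with $n_k/n\to\rho_k\in(0,\infty)$ for $k\in\A$. With $Z\sim\mathcal N(0,1)$ and $z_k=\Phi^{-1}(1-\delta_k)$, put
\[
C_*=\sum_{k\in\A}\mu_k\sqrt{\frac{\alpha_k(1-\alpha_k)}{\rho_k}}\ \E(z_k+Z)_+ .
\]
\begin{enumerate}[label=(\roman*)]
\item Every sequence of valid procedures $\hat\psi_n$ satisfies $\liminf_n\sqrt n\,\E L(\hat\psi_n)\ge C_*$.
\item If all $\eps_k$ and $\theta_k$ are $o(n^{-1/2})$, the coupled umbrella algorithm with budgets \eqref{eq:budget} satisfies $\sqrt n\,\E L(\hat\phi)\to C_*$.
\end{enumerate}
\end{theorem}

\begin{remark}
In a fixed tensor-normal model, root-$m$ consistent estimates from $m$ training observations give $\eps_k=O_P(1/m)$ by Proposition~\ref{prop:eps}(iii). With $m=n^{3/4}$, the scores meet the condition of part (ii) with probability tending to one. Training then uses a vanishing fraction of the data.
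\end{remark}

\section{Examples}\label{sec:examples}

The numbers below are computed from the exact law and involve no simulation.

\begin{example}[Holdout sizes]
Let $\alpha_k=0.05$. A violation rate of $0.1$ for each class requires $45$ holdout observations per class, for every $K$. To make the probability of any violation at most $0.1$, take $\delta_k=1-0.9^{1/|\A|}$. The minimum sizes for the algorithm are then as follows.
\begin{center}
\begin{tabular}{|c||c|c|c|c|}\hline
Protected classes & 1 & 10 & 100 & 1000\\\hline
Holdout size per class & 45 & 89 & 134 & 179\\\hline
\end{tabular}
\end{center}
\end{example}

\begin{example}[Why the least solution matters]\label{ex:least}
Let $\A=\{1\}$, let the costs be equal, and let $P_1$ be uniform on points $x_2,\dots,x_K$. Set $g_1(x_j)=1$, $g_j(x_j)=1/2$, and all other scores equal to $1/4$. Use the grid with $q=3$. Starting from $w$, triple the weight of each class $j$ whose point $x_j$ is missing from the holdout sample. The resulting rule makes no holdout error, yet $R_1\ge1-n_1/(K-1)$. Hence a guarantee covering all weights that meet the budgets needs $n_1$ of order $K$.
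\end{example}

\begin{example}[Other competitive rules]
Theorem~\ref{thm:law} and Corollary~\ref{cor:control} apply unchanged to the following rules. Condition \eqref{eq:H} is checked as for \eqref{eq:rule}.
\begin{enumerate}[label=(\alph*)]
\item \emph{Adversarial errors.} On the grid, replace \eqref{eq:h} by its supremum over the allowed perturbations of $x$, assumed finite and measurable. Then $R_k$ is the probability that some perturbation causes an error. This gives error control for robustness constraints of the kind proposed by \citet{liu2025}.
\item \emph{Short lists.} On the grid, with all $w_k>0$, report the $m$ labels with the largest $c_kg_k(x)$. Let $h_k$ be the least weight at or above $w_k$ that puts $k$ on the list. This gives class-conditional coverage with a fixed list length.
\item \emph{A rule that never returns $\bot$.} Fix $b>0$ and report all labels $k$ with $c_kg_k(x)\ge\min\{b,\max_jc_jg_j(x)\}$. The list is never empty, and apart from ties it has several labels only where several products reach $b$. The required weight $h_k(x,c)$ is bounded in $c$, so the budgets can always be met.
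\end{enumerate}
\end{example}

\section{Discussion and Conclusion}\label{sec:discussion}

The Beta law behind the binary umbrella algorithm extends to any number of competing classes, provided that one takes the least weights meeting the holdout budgets. This gives the multi-class NP problem finite-sample error control at the binary sample size, an oracle inequality for arbitrary scores, and first-order optimality at regular instances. Tensor structure, or any other modeling assumption, enters only through the score error.

Two questions remain. Constraints on arbitrary entries of the confusion matrix need not satisfy \eqref{eq:H}, and our results do not cover them. Also, our running time depends on the grid spacing. A fine grid has a negligible statistical effect, but we have no polynomial bound for computing the continuum solution exactly.

\clearpage
\begin{center}{\Large Supplementary Material}\end{center}
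\setcounter{section}{0}\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Technical Lemmas}

Put $I_k=\Gamma\cap[w_k,\infty)$. For a variable $Y$ with values in $I_k\cup\{\infty\}$, a probability measure $Q$ and $u\in(0,1)$, define the quantile
\[
\kappa_{Q,u}(Y)=\inf\{t\in\R:Q(Y>t)\le u\}.
\]
It lies in $I_k\cup\{\infty\}$ and is finite if $Y$ is. For finite $t$,
\begin{equation}\label{eq:quant}
t\ge\kappa_{Q,u}(Y)\iff Q(Y>t)\le u,\qquad\quad
t\le\kappa_{Q,u}(Y)\ \Longrightarrow\ Q(Y\ge t)\ge u .
\end{equation}

A \emph{system} is a map $T:\C\to\prod_kI_k$ such that $T(c)\le tT(c')$ whenever $t\in\Gamma$, $t\ge1$ and $c\le tc'$. In particular, $T$ is nondecreasing. A \emph{solution} is a $c\in\C$ with $c\ge T(c)$. The defining condition is coordinatewise. It holds for a constant coordinate and, by \eqref{eq:H}, for a coordinate of the form
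\[
T_k^{Q,u}(c)=\kappa_{Q,u}\big(h_k(\cdot,c)\big).
\]
We always take $T_k\equiv w_k$ for $k\notin\A$. The \emph{population system at level $u$} has $T_k=T_k^{P_k,u_k}$ for $k\in\A$. By \eqref{eq:quant}, its solutions are the $c\in\C$ with $R_k(c)\le u_k$ for all $k\in\A$. The map $\hat T$ is also a system: take $Q$ to be the empirical distribution of class $k$ and $u=(r_k+1/2)/n_k$.

\begin{lemma}[Least solutions]\label{lem:least}
For a system $T$, the sequence $c^0=w$, $c^{m+1}=T(c^m)$ is nondecreasing. It is bounded if and only if a solution exists. In that case its limit is the least solution and is a fixed point of $T$.
\end{lemma}

\begin{proof}
We have $c^1\ge w$, so monotonicity of $T$ makes the sequence nondecreasing. If $c$ is a solution, then $c\ge c^0$, and $c\ge c^m$ implies $c\ge T(c)\ge c^{m+1}$. Thus every solution bounds the sequence.

Conversely, suppose the sequence is bounded, with limit $c$. Then $c$ and all $c^m$ with $m\ge1$ lie in $\Gamma^K$. The numbers $t_m=\max_kc_k/c^m_k$ belong to $\Gamma$ and decrease to $1$. Since $c^m\le c\le t_mc^m$,
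\[
c^{m+1}\le T(c)\le t_mc^{m+1}.
\]
Letting $m\to\infty$ gives $T(c)=c$.
\end{proof}

This representation also shows that the least solution, with value $\bot$ if there is none, is a measurable function of the samples and levels that define the system.

\begin{lemma}[Reduction to one dimension]\label{lem:curve}
Fix $k\in\A$ and the coordinates $T_j$, $j\ne k$, of a system. One of the following holds.
\begin{enumerate}[label=(\alph*)]
\item The system has no solution for any choice of $T_k$.
\item There are a map $\gamma:I_k\to\C$ and a measurable function $\tau$ with values in $I_k\cup\{\infty\}$ with the following property. For every $Q$ and every $u\in(0,1)$, the least solution of the system with $T_k=T_k^{Q,u}$ is
\[
\gamma\big(\kappa_{Q,u}(\tau)\big),\qquad\text{where }\gamma(\infty)=\bot .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: the response of the other classes.}
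For $t\in I_k$, consider the system pinned at $t$, in which $T_k\equiv t$. Let $t\le t'$ belong to $I_k$. A solution pinned at $t'$ is also a solution pinned at $t$. If $c$ is a solution pinned at $t$, then $(t'/t)c$ is a solution pinned at $t'$, because
\[
T_j\big((t'/t)c\big)\le(t'/t)T_j(c)\le(t'/t)c_j\qquad(j\ne k).
\]
So either all pinned systems are solvable or none is. For any choice of $T_k$, a solution $c$ also solves the system pinned at $c_k\in I_k$. Hence (a) holds if no pinned system is solvable.

Otherwise let $\gamma(t)$ be the least solution pinned at $t$. It is a fixed point, so $\gamma_k(t)=t$. The two comparisons above give
\begin{equation}\label{eq:curve}
\gamma(t)\le\gamma(t')\le(t'/t)\,\gamma(t)\qquad(t\le t').
\end{equation}

\emph{Step 2: critical weights.}
Let $W(x)=\{t\in I_k:h_k(x,\gamma(t))\le t\}$ and $\tau(x)=\inf W(x)$. If $t\in W(x)$ and $t'\ge t$ is in $I_k$, then \eqref{eq:H} and \eqref{eq:curve} give
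\[
h_k(x,\gamma(t'))\le(t'/t)\,h_k(x,\gamma(t))\le t',
\]
so $t'\in W(x)$. Suppose $W(x)$ is nonempty. Its elements are at least $h_k(x,w)>0$, so $\tau(x)\in I_k$. For every $t\in W(x)$ we have $h_k(x,\gamma(\tau(x)))\le h_k(x,\gamma(t))\le t$. Taking the infimum over $t$ shows that $\tau(x)\in W(x)$. Therefore
\begin{equation}\label{eq:tau}
h_k(x,\gamma(t))>t\iff\tau(x)>t\qquad(t\in I_k).
\end{equation}
In particular $\tau$ is measurable. Neither $\gamma$ nor $\tau$ depends on $(Q,u)$.

\emph{Step 3: the least solution.}
Let $T_k=T_k^{Q,u}$ and $t^*=\kappa_{Q,u}(\tau)$. By \eqref{eq:quant} and \eqref{eq:tau}, $\gamma(t)$ is a solution if and only if $t\ge t^*$. If $c$ is any solution, then $\gamma(c_k)\le c$, so
\[
T_k(\gamma(c_k))\le T_k(c)\le c_k .
\]
Thus $\gamma(c_k)$ is a solution. It follows that $c_k\ge t^*$ and $c\ge\gamma(c_k)\ge\gamma(t^*)$. So there is no solution if $t^*=\infty$, and otherwise $\gamma(t^*)$ is the least one.
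\end{proof}

\section{Proofs}

\subsection{Exact Law and Error Control, Theorem~\ref{thm:law} and Corollary~\ref{cor:control}}

\begin{proof}
Take $U$ independent of the data. Start from the empirical system $\hat T$. For one $k\in\A$ at a time, replace the coordinate $\hat T_k$ by $T_k^{P_k,U_k}$. The least solution is $\hat c$ at the start and $c^*(U)$ at the end. It suffices to show that a single replacement preserves its law.

Condition on the samples and the variables $U_j$ of all classes $j\ne k$. This fixes the coordinates $T_j$, $j\ne k$, whether or not they have already been replaced. It does not change the law of the class-$k$ sample or of $U_k$. In case (a) of Lemma~\ref{lem:curve}, the least solution is $\bot$ both before and after the replacement. In case (b), these two least solutions are
\[
\gamma(\hat t)\qquad\text{and}\qquad\gamma\big(\kappa_{P_k,U_k}(\tau)\big),
\]
where $\hat t$ is the $(r_k+1)$-th largest of the i.i.d.\ variables $\tau(\X_{k1}),\dots,\tau(\X_{kn_k})$.

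Let $\xi_1,\dots,\xi_{n_k}$ be independent and uniform on $(0,1)$. By the quantile transformation, $(\tau(\X_{ki}))_i$ has the law of $(\kappa_{P_k,\xi_i}(\tau))_i$. This remains true when $\tau$ has atoms or takes the value $\infty$. The map $u\mapsto\kappa_{P_k,u}(\tau)$ is nonincreasing, and the $(r_k+1)$-th smallest $\xi_i$ has law $\mathrm{Beta}(r_k+1,n_k-r_k)$. Hence $\hat t\overset d=\kappa_{P_k,U_k}(\tau)$. Applying $\gamma$ and removing the conditioning shows that the replacement preserves the law. Thus $\hat c\overset d=c^*(U)$.

For the coupling, redraw $U$ from its regular conditional law given $c^*(U)=\hat c$. Then $U$ keeps its product law, and $\hat c=c^*(U)$ almost surely. The first inequality in \eqref{eq:coupling} follows from the definition of $c^*$. For the second, \eqref{eq:quant} and the definition of $\theta_k$ give, for every $c\in\C$,
\begin{equation}\label{eq:tight}
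w_k<c_k\le T_k^{P_k,u_k}(c)\quad\Longrightarrow\quad R_k(c)\ge u_k-\theta_k .
\end{equation}
Apply this to the fixed point $c^*(U)$.

The corollary follows from \eqref{eq:coupling}, because the events $\{U_k>\alpha_k\}$ are independent and
\[
\Pr(U_k>\alpha_k)=\Pr\{\Bin(n_k,\alpha_k)\le r_k\}\le\delta_k .\qedhere
\]
\end{proof}

\subsection{Computation, Proposition~\ref{prop:compute}}

\begin{proof}
The first claim is part of Lemma~\ref{lem:least}. Now work on the grid and suppose the least solution $c$ exists. We show that $\max_kc_k\le\bar w(q\Lambda)^{K-1}$.

Suppose some coordinate of $c$ has a value $b>\bar w$, and every coordinate below $b$ is below $b/(q\Lambda)$. Divide the coordinates in $S=\{k:c_k\ge b\}$ by $q$. The new vector is in $\C$, since $b/q\ge\bar w$. Classes outside $S$ lose no points. Comparisons within $S$ are unchanged. For $k\in S$, $j\notin S$ and a holdout point $x$,
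\[
c_kg_k(x)/q>\Lambda c_jg_k(x)\ge c_jg_j(x).
\]
So every correctly classified holdout point remains correct, which contradicts the minimality of $c$. Therefore $\min_kc_k\le\bar w$, and each further value in increasing order is at most the larger of $\bar w$ and $q\Lambda$ times the preceding value. This proves the bound. By Lemma~\ref{lem:least}, the algorithm is correct.

After the first update, $c_k\ge\bar w/\Lambda$ for all $k\in\A$. Each later update multiplies at least one of these coordinates by at least $q$. A coordinate can undergo at most $K\log(q\Lambda)/\log q$ such increases without exceeding the bound. This gives the number of iterations. In each iteration, a value $h_k(\X_{ki},c)$ takes $O(K)$ operations, and an order statistic takes linear time.
\end{proof}

\subsection{Oracle Inequalities, Theorem~\ref{thm:oracle}}

\begin{proof}
Fix $u\in(0,1)^\A$ and let $T$ be the population system at level $u$. Let $c\in\C$ be positive with $c\le T(c)$. Then $c_k=w_k$ for $k\notin\A$. Write $c=w+(c-w)$ in Definition~\ref{def:eps}, and apply \eqref{eq:tight} to the coordinates with $c_k>w_k$. For every classifier $\psi$, this gives
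\begin{equation}\label{eq:key}
J(\phi_c)+\sum_{k\in\A}(c_k-w_k)\{u_k-\theta_k-\eps_k-R_k(\psi)\}\le J(\psi)+\langle w,\eps\rangle .
\end{equation}

(i) The lower bound holds because $R_k(\hat\phi)\le U_k$ for $k\in\A$. For the upper bound, apply \eqref{eq:key} with $u=U$ and the fixed point $c=\hat c$. The sum is nonnegative for every $\psi$ that is feasible at the levels $U-\theta-\eps$. Take the infimum over such $\psi$.

(ii) Suppose $u_k-\theta_k-\eps_k-R_k(\psi)\ge\beta>0$ for all $k\in\A$, but $T$ has no solution. For $b\in\Gamma$ with $b>\bar w$, the coordinatewise minimum $\min(T,b)$ is a bounded system. By Lemma~\ref{lem:least} it has a fixed point $c$, and $c\le T(c)$. Since $c$ does not solve $T$, we have $c_k=b$ for some $k\in\A$. Then \eqref{eq:key} gives $(b-\bar w)\beta\le1+\langle w,\eps\rangle$, which is false for large $b$.

(iii) Put $x=\sqrt{2n_k\alpha_k\log(1/\delta_k)}$ and $y=\sqrt{2n_k\alpha_k\log(|\A|/\delta')}$. The Chernoff bound gives $\Pr\{\Bin(n_k,\alpha_k)\le n_k\alpha_k-x\}\le\delta_k$. By the maximality of $r_k$, it follows that $r_k+1>n_k\alpha_k-x$. Let $a=\alpha_k-(x+y)/n_k$, which is positive because $s<\zeta\le1$. Bernstein's inequality gives
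\[
\Pr(U_k\le a)=\Pr\{\Bin(n_k,a)\ge r_k+1\}\le\Pr\{\Bin(n_k,a)\ge n_ka+y\}
\le\exp\Big\{-\frac{y^2}{2(n_ka+y)}\Big\}\le\frac{\delta'}{|\A|}.
\]
So with probability at least $1-\delta'$ we have $U-\theta-\eps\ge(1-s)\alpha$. On this event, (ii) shows that a classifier is returned. By convexity, and since the finite values of $V$ lie in $[0,1]$,
\[
V((1-s)\alpha)\le(1-s/\zeta)V(\alpha)+(s/\zeta)V((1-\zeta)\alpha)\le V(\alpha)+s/\zeta .
\]
Now apply (i).
\end{proof}

\subsection{Score Errors, Proposition~\ref{prop:eps}}

\begin{proof}
Write $\psi_k(x)$ for the probability that $\psi$ gives label $k$ to $x$, and let $\phi=\phi_c$.

(i) We have $\sum_kc_k(\psi_k-\phi_k)g_k\le0$ pointwise. Hence
\[
\sum_kc_k\{R_k(\phi)-R_k(\psi)\}=\sum_kc_k\int(\psi_k-\phi_k)f_k\,d\nu\le\sum_kc_k\int|f_k-g_k|\,d\nu .
\]

(ii) Take $\nu=\sum_k\pi_kP_k$. Then $f_k=p_k/\pi_k$, where $p$ is the true posterior, and $\mathcal E=\int\mathrm{KL}(p\,\|\,\hat p)\,d\nu$. Put $H_k=|\sqrt{\hat p_k}-\sqrt{p_k}|$. We have $\sum_kH_k^2\le\mathrm{KL}(p\,\|\,\hat p)$ and $|\hat p_k-p_k|\le2\sqrt{p_k}H_k+H_k^2$. By the Cauchy--Schwarz inequality, $\int|\hat p_k-p_k|\,d\nu\le2\sqrt{\pi_k\mathcal E}+\mathcal E$. Apply (i).

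(iii) Let $S_{jk}=\log\{c_kf_k/(c_jf_j)\}$ and $e_{jk}=\log(g_j/g_k)-\log(f_j/f_k)$. Where the optimal rule $\argmax_lc_lf_l$ chooses $k$ and $\phi$ chooses $j$, we have $0\le S_{jk}\le e_{jk}$ and $c_kf_k-c_jf_j\le c_kf_kS_{jk}$. Therefore
\[
\sum_kc_k\{R_k(\phi)-R_k(\psi)\}\le\sum_kc_k\sum_{j\ne k}\E_{P_k}[S_{jk};\ 0\le S_{jk}\le e_{jk}].
\]
Drop the indices. Under $P_k$ the pair $(S,e)$ is Gaussian. We can write $S=\Delta(Z-z)$ and $e=bZ+Y$, where $z$ and $b$ are constants, $Z$ is standard normal, and $Y$ is independent of $Z$. Then $\eta^2=b^2+\E Y^2$. The event $0\le S\le e$ implies $0\le S\le2|Y|$ or $0\le S\le2|bZ|$.

The density of $S$ is at most $1/(\Delta\sqrt{2\pi})$. So the first event contributes at most $2\E Y^2/(\Delta\sqrt{2\pi})\le\E Y^2/\Delta$. With $v=2|b|/\Delta$, the second contributes
\[
\Delta\,\E[Z-z;\ 0\le Z-z\le v|Z|].
\]
If $v\ge1/2$, this is at most $\Delta v\le2\Delta v^2$. If $v<1/2$, the event forces $2|z|/3\le|Z|\le2|z|$. The contribution is then at most
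\[
\Delta\,\varphi(2z/3)\,(2v|z|)^2/2\le2\Delta v^2,
\]
because $\sup_zz^2\varphi(2z/3)=9/(2e\sqrt{2\pi})<1$. Since $2\Delta v^2=8b^2/\Delta$, the total is at most $8\eta^2/\Delta$.
\end{proof}

\subsection{Optimality, Theorem~\ref{thm:eff}}

Take $\nu=\sum_kP_k$. Under Assumption~\ref{as:reg}(i), $V$ is finite near $\alpha$ and so has a subgradient there.

\begin{lemma}\label{lem:dual}
Suppose Assumption~\ref{as:reg}(i) holds. Let $-\mu$ be a subgradient of $V$ at $\alpha$, extended by zero outside $\A$, and let $c=w+\mu$. Suppose $\phi^*=\argmax_kc_kf_k$ is unique $\nu$-almost everywhere. Put
\[
D(\psi)=\sum_kc_k\{R_k(\psi)-R_k(\phi^*)\}\ge0,\qquad
d(\psi)=\int\{1-\psi_{\phi^*(x)}(x)\}\,d\nu(x).
\]
Then $\mu\ge0$, and the following hold.
\begin{enumerate}[label=(\alph*)]
\item $L(\psi)=D(\psi)+\sum_{k\in\A}\mu_k\{\alpha_k-R_k(\psi)\}_+$.
\item $\sup\{d(\psi):D(\psi)\le\eta\}\to0$ as $\eta\downarrow0$.
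\item Every feasible sequence with $J(\psi^m)\to V(\alpha)$ has $d(\psi^m)\to0$. For $k\in\A$ we have $R_k(\phi^*)\le\alpha_k$, with equality if $\mu_k>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $V$ is nonincreasing, $\mu\ge0$. Let $R(\psi)=(R_k(\psi))_{k\in\A}$. The subgradient inequality and $J(\psi)\ge V(R(\psi))$ give
\[
F(\psi):=J(\psi)-V(\alpha)+\sum_{k\in\A}\mu_k\{R_k(\psi)-\alpha_k\}\ge0 .
\]
Along a feasible sequence with $J(\psi^m)\to V(\alpha)$, every term of the sum is nonpositive. So $F(\psi^m)\to0$, and $\mu_k\{R_k(\psi^m)-\alpha_k\}\to0$ for each $k$. The functions $F$ and $D$ differ by a constant and both have infimum zero. Hence $F=D$, which gives (a).

Let $\beta(x)>0$ be the gap between the two largest values of $c_kf_k(x)$. Then $D(\psi)\ge\int\beta\,(1-\psi_{\phi^*})\,d\nu$. So $d(\psi)\le\nu(\beta\le a)+D(\psi)/a$ for every $a>0$, which gives (b). Applying (b) to $\psi^m$ gives $d(\psi^m)\to0$. Thus $R_k(\psi^m)\to R_k(\phi^*)$, and (c) follows.
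\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eff}]
Write $\sigma_k^2=\alpha_k(1-\alpha_k)$.

(i) Pass to a subsequence that attains the limit inferior, which we may assume is finite. By Markov's inequality and Lemma~\ref{lem:dual}(a), for every $\eta>0$,
\begin{equation}\label{eq:consistent}
\Pr\{\hat\psi_n\ne\bot,\ D(\hat\psi_n)\le\eta\}\to1 .
\end{equation}
Fix $k$ with $\mu_k>0$ and numbers $0<a<t$. The set $E=\{\phi^*\ne k\}$ has $P_k(E)=\alpha_k$ by Lemma~\ref{lem:dual}(c). For large $n$, define a distribution $Q_n$ by
\[
\frac{dQ_n}{dP_k}=1+\frac t{\sqrt n}\cdot\frac{\mathbf 1_E-\alpha_k}{\sigma_k^2},
\]
so that $Q_n(E)=\alpha_k+t/\sqrt n$. Any classifier satisfies $\int|1-\psi_k-\mathbf 1_E|\,dP_k\le d(\psi)$. Hence
\[
Q_n(\psi\ne k)\ge R_k(\psi)+\frac t{\sqrt n}\Big\{1-\frac{d(\psi)}{\sigma_k^2}\Big\}.
\]
By Lemma~\ref{lem:dual}(b), choose $\eta>0$ so that the term in braces exceeds $a/t$ whenever $D(\psi)\le\eta$. Consider the event
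\[
G_n=\big\{\hat\psi_n\ne\bot,\ D(\hat\psi_n)\le\eta,\ \sqrt n\,(\alpha_k-R_k(\hat\psi_n))\le a\big\},
\]
where $D$ and $R_k$ always refer to the original instance. On $G_n$ we have $Q_n(\hat\psi_n\ne k)>\alpha_k$. By validity, $G_n$ has probability at most $\delta_k$ when $P_k$ is replaced by $Q_n$ and the other classes are unchanged.

Thus $G_n$ is the rejection region of a level-$\delta_k$ test of the modified instance against the original one. The likelihood ratio is monotone in the number of class-$k$ observations in $E$. By the Neyman--Pearson lemma and the central limit theorem for this binomial count, under the original instance
\[
\limsup_n\Pr(G_n)\le\Phi\big(t\sqrt{\rho_k}/\sigma_k-z_k\big).
\]
Combine this with \eqref{eq:consistent} and let $t\downarrow a$:
\[
\liminf_n\Pr\big\{\hat\psi_n\ne\bot,\ \sqrt n\,(\alpha_k-R_k(\hat\psi_n))>a\big\}\ge\Phi\big(z_k-a\sqrt{\rho_k}/\sigma_k\big).
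\]
Integrating over $a>0$ and using Fatou's lemma gives
\[
\liminf_n\sqrt n\,\E\big[(\alpha_k-R_k(\hat\psi_n))_+;\ \hat\psi_n\ne\bot\big]\ge\frac{\sigma_k}{\sqrt{\rho_k}}\,\E(z_k+Z)_+ .
\]
Multiply by $\mu_k$, sum over $k$, and apply Lemma~\ref{lem:dual}(a).

(ii) The central limit theorem gives $r_k=n_k\alpha_k-z_k\sigma_k\sqrt{n_k}+o(\sqrt n)$. The normal limit for uniform order statistics then gives $\sqrt{n_k}(\alpha_k-U_k)\Rightarrow\sigma_k(z_k+Z)$. The Beta mean and variance show that $\E\|U-\alpha\|^2=O(1/n)$. By uniform integrability,
\[
\sqrt n\sum_{k\in\A}\mu_k\,\E(\alpha_k-U_k)_+\to C_* .
\]
The event $\|U-\alpha\|>n^{-1/5}$ has probability $O(n^{-3/5})$. Since $L$ is bounded, it contributes $o(n^{-1/2})$ to $\E L(\hat\phi)$. Outside this event, Theorem~\ref{thm:oracle}(ii) gives $\hat c\ne\bot$ for large $n$. By Theorem~\ref{thm:oracle}(i), \eqref{eq:coupling} and the differentiability of $V$,
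\begin{align*}
L(\hat\phi)&\le V(U-\theta-\eps)-V(\alpha)+\langle w,\eps\rangle+\sum_{k\in\A}\mu_k(U_k-\alpha_k)_+\\
&=\sum_{k\in\A}\mu_k(\alpha_k-U_k)_++o(1)\|U-\alpha\|+o(n^{-1/2}),
\end{align*}
where the remainders are uniform over $\|U-\alpha\|\le n^{-1/5}$. Hence $\limsup_n\sqrt n\,\E L(\hat\phi)\le C_*$. The algorithm is valid by Corollary~\ref{cor:control}, so (i) gives the matching lower bound.
\end{proof}

\subsection{Regularity of the Tensor-Normal Model, Assumption~\ref{as:reg}}\label{sec:regular}

\begin{proof}
Let $P_k=\mathcal{TN}(\M_k;\boldsymbol\Sigma)$ with distinct means, and suppose part (i) holds. For any nonzero $c\ge0$, ties for the maximum of $c_kf_k$ lie in finitely many hyperplanes. So part (iii) holds for every subgradient. A convex function that is finite near a point is differentiable there if its subgradient is unique, so it remains to prove uniqueness.

Let $c=w+\mu$ and $c'=w+\mu'$ come from two subgradients. By Lemma~\ref{lem:dual}(c), they define the same rule $\phi^*$ almost everywhere. Let $S$ be the set of labels that $\phi^*$ uses with positive probability. It contains $\A$, since $R_k(\phi^*)\le\alpha_k<1$ for $k\in\A$.

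The closed decision regions of the labels in $S$ are full-dimensional polyhedra, and they are the same for $c$ and $c'$. They cover a connected space, so their intersection graph is connected. At a point common to regions $j$ and $k$, we have $c_jf_j=c_kf_k$ and $c'_jf_j=c'_kf_k$. Hence $c'=tc$ on $S$ for some $t>0$.

Suppose $t\neq1$, and by symmetry take $t>1$. Then $c'_k>c_k\ge w_k$ on $S$. So $S=\A$ and $\mu'_k>0$ for all $k\in\A$. By Lemma~\ref{lem:dual}(c), $R_k(\phi^*)=\alpha_k$ for all $k\in\A$. But $\phi^*$ uses only labels in $\A$, so it minimizes $\sum_{k\in\A}c'_kR_k$. This contradicts part (i). Hence $t=1$ and $\mu=\mu'$.
\end{proof}

\end{document}
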